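\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nn}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\kCat}{\Bbbk\text{-}\mathbf{Cat}}
\newcommand{\Colax}{\overleftarrow{\operatorname{Colax}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\prj}{\operatorname{prj}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\Cb}{\mathcal{C}^{\mathrm{b}}_{\mathrm{dg}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
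\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title[A short proof of the gluing theorem]{A short proof of the gluing theorem\\ for derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $X'$ be colax functors from a small category to the 2-category of
small $\kk$-categories. Asashiba proved that their Grothendieck constructions
are derived equivalent when $X$ is $\kk$-flat and $X'$ is equivalent to a
tilting colax functor for $X$. We give a short proof by gluing the categories
of complexes over the $X(i)$ into one dg category. A single argument, applied
twice, shows that this dg category is derived equivalent to both Grothendieck
constructions. The proof uses neither covering theory nor the flatness
assumption.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a commutative ring, $I$ is a small category, and $\kCat$
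is the 2-category of small $\kk$-categories. Functors between $\kk$-categories
are $\kk$-linear. We write $\Mod\calC$ for the category of right modules over a
$\kk$-category $\calC$, and $\prj\calC$ for that of the finitely generated
projective ones. Two $\kk$-categories $\calC$, $\calC'$ are \emph{derived
equivalent} if there is a triangle equivalence
$\calD(\Mod\calC)\simeq\calD(\Mod\calC')$.

By the work of Rickard \cite{Rick} and Keller \cite{Ke1}, tilting subcategories
of $\Kb(\prj\calC)$ give rise to derived equivalences. Asashiba showed in
\cite{Asa11} that a tilting subcategory compatible with a group action gives a
derived equivalence of orbit categories. In \cite{Asa-a,Asa13} he replaced the
group action by a colax functor $X\colon I\to\kCat$, and the orbit category by
the Grothendieck construction $\Gr(X)$. Our aim is a simple proof of the
resulting theorem \cite[Theorem 8.2]{Asa13}. It is stated there under the
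additional assumption that the morphism modules of all $X(i)$ are flat over
$\kk$.

\begin{thm-nn}[Theorem \ref{main}]
Let $X,X'\colon I\to\kCat$ be colax functors. If $X'$ is equivalent in
$\Colax(I,\kCat)$ to a tilting colax functor for $X$, then $\Gr(X')$ is derived
equivalent to $\Gr(X)$.
\end{thm-nn}

The proof in \cite{Asa13} induces the tilting complexes from the $X(i)$ to
$\Gr(X)$, and must then identify the category formed by the induced complexes.
Before Keller's tilting theorem can be applied, it needs the following.
\begin{enumerate}
\item The notion of an $I$-covering, and the recognition of Grothendieck
constructions by coverings, which is obtained from a 2-adjunction
\cite[Sections 3--5]{Asa13}.
\item The action of a pseudofunctor on 1-morphisms of colax functors, in order
to apply $\Kb\circ\prj$ to the canonical covering
\cite[Theorem 6.5 and Section 9]{Asa13}.
\item The fact that $\Kb\circ\prj$ preserves precoverings, which computes the
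morphisms between induced complexes \cite[Proposition 6.8]{Asa13}.
\end{enumerate}
The closest later work known to us is the extension to diagrams of dg
categories by Asashiba and Pan \cite{AP}. It also goes through $I$-coverings.

We perform the two operations in the opposite order: we first pass to complexes
and then glue. Let $\calE$ be the Grothendieck construction of the dg categories
of bounded complexes in the $\prj X(i)$. The direct sum formula that (3) is
meant to establish now holds by the definition of $\calE$. The given tilting
colax functor and the Yoneda embeddings yield fully faithful functors
$\Gr(X')\to H^0\calE\leftarrow\Gr(X)$, and the same argument applies to both
and gives
\[
\calD(\Mod\Gr(X'))\simeq\calD(\calE)\simeq\calD(\Mod\Gr(X)).
\]
No complex is ever induced from $X(i)$ to $\Gr(X)$, and (1), (2) and (3) are not
needed. The proof quotes only two foundational facts on derived categories,
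(D1) and (D2) in section~4. In particular it does not quote the tilting theorem.

The tools themselves are known. Grothendieck constructions of enriched
categories are treated by Tamaki \cite{Tam}, and those of dg categories in
\cite{AP}. The category $\calE$ is an analogue of Keller's dg orbit category of
a dg category of complexes \cite[Section 5.1]{Ke2}. When $I$ is the category
$1\to2$, it is a gluing along a bimodule as in Orlov \cite{Orl}. The truncation
argument in Lemma \ref{tilt} is Keller's \cite{Ke1} (see also Schwede
\cite{Sch}), and for a single algebra it is well known that flatness is
unnecessary (see \cite[Section 2]{JKS}). What we add is the use of $\calE$ as a
common target for $X$ and $X'$.

Section 2 collects the definitions that enter the theorem. In section 3 we put
$X$ and $X'$ on an equal footing, and in section 4 we give Keller's argument.
In section 5 we construct $\calE$ and prove the theorem.

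\section{Preliminaries}

This section restates the definitions of \cite{Asa13} in terms of components.
The identity of an object $i$ of $I$ is denoted by $e_i$, and
$i\xrightarrow{a}j\xrightarrow{b}k\xrightarrow{c}l$ always denote morphisms
of $I$. We treat essentially small (dg) categories as small, since passing to a
skeleton does not affect (dg) modules.

\begin{dfn}
A \emph{colax functor} $X\colon I\to\kCat$ consists of $\kk$-categories $X(i)$,
functors $X(a)\colon X(i)\to X(j)$, written $x\mapsto ax$ and $f\mapsto af$, and
morphisms
\[
\eta_ix\colon e_ix\to x,\qquad \theta_{b,a}x\colon(ba)x\to b(ax)
\]
natural in $x\in X(i)$, such that
\begin{gather}
a(\eta_ix)\circ\theta_{a,e_i}x=1_{ax}=\eta_j(ax)\circ\theta_{e_j,a}x,
\tag{C1}\\
c(\theta_{b,a}x)\circ\theta_{c,ba}x=\theta_{c,b}(ax)\circ\theta_{cb,a}x.
\tag{C2}
\end{gather}
We use the letters $\eta$ and $\theta$ for every colax functor.
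\end{dfn}

\begin{dfn}
A \emph{$1$-morphism} $(F,\psi)\colon Z\to Y$ of colax functors consists of
functors $F_i\colon Z(i)\to Y(i)$, whose index we often omit, and morphisms
$\psi_ax\colon a(Fx)\to F(ax)$ natural in $x\in Z(i)$, such that
\begin{gather}
\eta_i(Fx)=F(\eta_ix)\circ\psi_{e_i}x,\tag{M1}\\
\psi_b(ax)\circ b(\psi_ax)\circ\theta_{b,a}(Fx)
=F(\theta_{b,a}x)\circ\psi_{ba}x.\tag{M2}
\end{gather}
It is \emph{$I$-equivariant} if all $\psi_ax$ are invertible. The composite
$(G,\chi)(F,\psi)$ is given by the functors $G_iF_i$ and the morphisms
$G(\psi_ax)\circ\chi_a(Fx)$. A \emph{$2$-morphism}
$(F,\psi)\Rightarrow(F',\psi')$ is a family of natural transformations
$\zeta_i\colon F_i\Rightarrow F'_i$ with
\begin{equation}\label{2mor}
\zeta_j(ax)\circ\psi_ax=\psi'_ax\circ a(\zeta_ix).
\end{equation}
These form the 2-category $\Colax(I,\kCat)$. An \emph{equivalence} is a
1-morphism that has an inverse up to invertible 2-morphisms.
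\end{dfn}

\begin{dfn}
The \emph{Grothendieck construction} $\Gr(X)$ of a colax functor $X$ has an
object ${}_ix$ for each $i\in I$ and $x\in X(i)$, and
\[
\Gr(X)({}_ix,{}_jy):=\bigoplus_{a\in I(i,j)}X(j)(ax,y).
\]
Write $[a,f]$ for $f\colon ax\to y$ placed in the summand $a$. The identity of
${}_ix$ is $[e_i,\eta_ix]$, and composition is the bilinear extension of
\begin{equation}\label{comp}
[b,g]\circ[a,f]:=[ba,\ g\circ bf\circ\theta_{b,a}x].
\end{equation}
\end{dfn}

\begin{dfn}\label{dfn:complexes}
Let $X$ be a colax functor. For $M\in\prj X(i)$ put
\[
aM:=M\otimes_{X(i)}X(j)(?,a(-))\in\prj X(j).
\]
This module is generated by the elements $m_a:=m\otimes1_{ax}\in(aM)(ax)$ with
$m\in M(x)$, and $(m\cdot f)_a=m_a\cdot af$. Define $\eta_iM\colon e_iM\to M$
and $\theta_{b,a}M\colon(ba)M\to b(aM)$ by
\begin{equation}\label{prj}
m_{e_i}\mapsto m\cdot\eta_ix\qquad\text{and}\qquad
m_{ba}\mapsto(m_a)_b\cdot\theta_{b,a}x.
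\end{equation}
On these generators (C1) and (C2) reduce to the same axioms for $X$, so we have
a colax functor $\prj X$. Applying $a$, $\eta$ and $\theta$ termwise to bounded
complexes gives the colax functor $\Kb(\prj X)$, whose value at $i$ is the
homotopy category $\Kb(\prj X(i))$. This is \cite[Definition 6.6]{Asa13} written
out.
\end{dfn}

\begin{dfn}
A full subcategory of $\Kb(\prj\calC)$ is \emph{tilting} if it is contained in no
proper thick subcategory and $\Kb(\prj\calC)(U,V[n])=0$ for all its objects
$U,V$ and all $n\ne0$. A \emph{tilting colax functor} for $X$ is a colax functor
$\calT$ together with an $I$-equivariant 1-morphism
$(\sigma,\rho)\colon\calT\to\Kb(\prj X)$ in which each $\sigma_i$ is the
inclusion of a tilting subcategory.
\end{dfn}

\section{Tilting morphisms}

Here we observe that the colax functors $X$ and $X'$ of the theorem are related
to $\Kb(\prj X)$ in the same way.

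\begin{dfn}
An $I$-equivariant 1-morphism $(F,\psi)\colon Z\to\Kb(\prj X)$ is a
\emph{tilting morphism} if, for each $i$, the functor $F_i$ is fully faithful
and the objects $F_ix$ form a tilting subcategory of $\Kb(\prj X(i))$.
\end{dfn}

\begin{lem}\label{two}
Let $X$ be a colax functor.
\begin{enumerate}
\item There is a tilting morphism $X\to\Kb(\prj X)$.
\item If $X'$ is equivalent to a tilting colax functor $\calT$ for $X$, then
there is a tilting morphism $X'\to\Kb(\prj X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F_ix:=X(i)(-,x)$, placed in degree $0$. The functor $F_i$ is fully
faithful by the Yoneda lemma. Its image is tilting, because it lies in degree
$0$ and every bounded complex in $\prj X(i)$ is built from representable modules
by finite sums, summands, shifts and cones. Let $\psi_ax\colon a(Fx)\to F(ax)$ be
the canonical isomorphism, which sends $m_a$ to $am$ for $m\colon y\to x$.
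Evaluated at $m_{e_i}$ and $m_{ba}$ by means of \eqref{prj}, the axioms (M1) and
(M2) read
\[
m\circ\eta_iy=\eta_ix\circ e_im,\qquad
b(am)\circ\theta_{b,a}y=\theta_{b,a}x\circ(ba)m.
\]
These hold by the naturality of $\eta$ and $\theta$.

(2) Let $(F,\psi)\colon X'\to\calT$ be an equivalence with quasi-inverse
$(G,\chi)$. Then all $F_i$ and $G_i$ are equivalences of categories. Hence
$(\sigma,\rho)(F,\psi)$ is a tilting morphism provided that each $\psi_ax$ is
invertible. This is one direction of \cite[Lemma 7.1]{Asa13}, and we check it
directly. Both composites of $(F,\psi)$ and $(G,\chi)$ are isomorphic to
identities, so by \eqref{2mor} the morphisms
\[
G(\psi_ax)\circ\chi_a(Fx)\qquad\text{and}\qquad F(\chi_ay)\circ\psi_a(Gy)
\]
are invertible. Since $G_j$ is fully faithful, the first shows that $\psi_ax$ is
a split epimorphism. Since $x\cong G(Fx)$ and $\psi_a$ is natural, the second
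shows that it is a split monomorphism.
\end{proof}

\section{Derived equivalences of dg categories}

This section is independent of colax functors. For a small dg category $\calA$
over $\kk$, let $\calD(\calA)$ be the derived category of right dg
$\calA$-modules. A dg module $M$ is zero in $\calD(\calA)$ exactly when it is
\emph{acyclic}, that is, when all complexes $M(x)$ are acyclic. For a
$\kk$-category $\calC$ placed in degree $0$ we have
$\calD(\calC)=\calD(\Mod\calC)$. We use two standard consequences of the
existence of projective resolutions of dg modules, valid for any $\kk$
\cite[Sections 3, 4 and 6]{Ke1}.
\begin{enumerate}
\item[(D1)] Coproducts in $\calD(\calA)$ exist and are computed objectwise. A
strictly full triangulated subcategory that is closed under coproducts and
contains all $\calA(-,x)$ is equal to $\calD(\calA)$.
\item[(D2)] For a dg functor $G\colon\calA\to\calB$, the restriction
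$G^*\colon\calD(\calB)\to\calD(\calA)$ has a left adjoint triangle functor
$G_!$. It sends $\calA(-,x)$ to $\calB(-,Gx)$, and the unit at $\calA(-,x)$ is
the map $\calA(-,x)\to\calB(G(-),Gx)$ given by $G$.
\end{enumerate}

\begin{lem}[Keller]\label{tilt}
Let $\calC$ be a small $\kk$-category and $\calE$ a small dg category. Assume
the following.
\begin{enumerate}
\item[(a)] There is a fully faithful functor $\Phi\colon\calC\to H^0\calE$.
\item[(b)] $H^n\calE(\Phi s,\Phi t)=0$ for all $s,t\in\calC$ and $n\neq0$.
\item[(c)] A dg $\calE$-module $M$ is acyclic if $M(\Phi s)$ is acyclic for all
$s\in\calC$.
\end{enumerate}
Then there is a triangle equivalence $\calD(\Mod\calC)\simeq\calD(\calE)$.
\end{lem}

\begin{proof}
Let $\calA$ be the dg category with the objects of $\calC$ in which
$\calA(s,t)\subseteq\calE(\Phi s,\Phi t)$ consists of the components of negative
degree and the cocycles of degree $0$. By (a), inclusion and projection give dg
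functors
\[
\calE\longleftarrow\calA\longrightarrow H^0\calA\cong\calC.
\]
Let $G$ be either of them. We show that $G^*$ is an equivalence.

By (b), $G$ induces quasi-isomorphisms on morphism complexes. Thus the unit
$1\Rightarrow G^*G_!$ is invertible at the representable modules by (D2). As
$G^*G_!$ preserves coproducts, the unit is invertible everywhere by (D1). By the
triangle identity, $G^*$ then annihilates the cone of each counit morphism
$G_!G^*M\to M$. But $G^*$ annihilates only zero objects: for $\calA\to\calE$ this
is (c), and $\calA\to\calC$ is the identity on objects. So the counit is
invertible too.
\end{proof}

\section{Derived categories of Grothendieck constructions}

We now fix a colax functor $X$ and glue its categories of complexes. Let
$\Cb(\prj X(i))$ be the dg category of bounded complexes in $\prj X(i)$. Its
morphisms of degree $n$ are all families $f=(f^p\colon U^p\to V^{p+n})_p$, with
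$df=d_V\circ f-(-1)^nf\circ d_U$. Applied termwise, the functors $a$ of
Definition \ref{dfn:complexes} are dg functors, and $\eta_iU$ and
$\theta_{b,a}U$ are chain maps natural with respect to all such families.
Forgetting degrees and differentials of morphisms, we have a colax functor
$\Cb(\prj X)\colon I\to\kCat$.

\begin{dfn}
Put $\calE:=\Gr(\Cb(\prj X))$, with $\deg[a,f]:=\deg f$ and $d[a,f]:=[a,df]$.
\end{dfn}

The composition \eqref{comp} satisfies the Leibniz rule, because $b$ is a dg
functor and $\theta_{b,a}U$ is closed of degree $0$. Hence $\calE$ is a dg
category. Cohomology commutes with direct sums, so that
\begin{equation}\label{coh}
H^n\calE({}_iU,{}_jV)=\bigoplus_{a\in I(i,j)}\Kb(\prj X(j))(aU,V[n]).
\end{equation}
In particular $H^0\calE=\Gr(\Kb(\prj X))$, composition on both sides being given
by \eqref{comp}.

\begin{prp}\label{key}
If $(F,\psi)\colon Z\to\Kb(\prj X)$ is a tilting morphism, then there is a
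triangle equivalence $\calD(\Mod\Gr(Z))\simeq\calD(\calE)$.
\end{prp}

\begin{proof}
We verify the conditions of Lemma \ref{tilt} for $\calC=\Gr(Z)$.

(a) Define $\Phi\colon\Gr(Z)\to H^0\calE$ by
\[
\Phi({}_ix):={}_i(Fx),\qquad\Phi[a,f]:=[a,\ Ff\circ\psi_ax].
\]
It preserves identities by (M1). For $f\colon ax\to y$ and $g\colon by\to z$,
the naturality of $\psi_b$ and (M2) give
\begin{align*}
\Phi[b,g]\circ\Phi[a,f]
&=[ba,\ Fg\circ\psi_by\circ b(Ff)\circ b(\psi_ax)\circ\theta_{b,a}(Fx)]\\
&=[ba,\ Fg\circ F(bf)\circ\psi_b(ax)\circ b(\psi_ax)\circ\theta_{b,a}(Fx)]\\
&=[ba,\ F(g\circ bf\circ\theta_{b,a}x)\circ\psi_{ba}x]
=\Phi([b,g]\circ[a,f]).
\end{align*}
So $\Phi$ is a functor. It is bijective on each summand of each morphism module,
since $F_j$ is fully faithful and $\psi_ax$ is invertible.

(b) By \eqref{coh} and the isomorphisms $\psi_ax$ we have
\[
H^n\calE({}_i(Fx),{}_j(Fy))\cong
\bigoplus_{a\in I(i,j)}\Kb(\prj X(j))(F(ax),(Fy)[n]).
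\]
This vanishes for $n\ne0$ because the image of $F_j$ is tilting.

(c) Fix $i\in I$ and put $e:=e_i$. The rules $U\mapsto{}_iU$ and
$(f\colon U\to V)\mapsto[e,f\circ\eta_iU]$ define a dg functor
$P\colon\Cb(\prj X(i))\to\calE$. Indeed, they preserve degrees, differentials
and identities, and by the naturality of $\eta_i$ and (C1),
\begin{align*}
Pg\circ Pf&=[e,\ g\circ\eta_iV\circ e(f\circ\eta_iU)\circ\theta_{e,e}U]\\
&=[e,\ g\circ f\circ\eta_iU\circ\eta_i(eU)\circ\theta_{e,e}U]=P(g\circ f).
\end{align*}
Let $M$ be a dg $\calE$-module with all $M(\Phi s)$ acyclic. Let $N:=M\circ P$ be
its restriction, and $\calS$ the class of complexes $U$ for which
$N(U)=M({}_iU)$ is acyclic.

We claim that $\calS$ is thick in $\Kb(\prj X(i))$. The $H^nN$ are additive
contravariant functors on this category, so $\calS$ contains the zero objects
and is closed under isomorphisms and summands. For a chain map $f\colon U\to V$,
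the sequence
\[
0\to V\to\Cone f\to U[1]\to0
\]
splits termwise, and the splittings are morphisms of degree $0$ in
$\Cb(\prj X(i))$. Hence $N$ takes it to a short exact sequence of complexes, and
if two of its terms lie in $\calS$, so does the third. The case $f=1_U$ shows
that $\calS$ is closed under $[1]$ and $[-1]$. The general case then shows that
it is closed under cones, which proves the claim.

Since $\calS$ contains the tilting subcategory formed by the $F_ix$, it contains
every $U$. Thus $M({}_iU)$ is acyclic for all $i$ and $U$, that is, $M$ is
acyclic.
\end{proof}

The dg category $\calE$ does not depend on $Z$, and the gluing theorem follows.

\begin{thm}\label{main}
Let $X,X'\colon I\to\kCat$ be colax functors. If $X'$ is equivalent in
$\Colax(I,\kCat)$ to a tilting colax functor for $X$, then $\Gr(X')$ is derived
equivalent to $\Gr(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{two}, Proposition \ref{key} applies both to $Z=X'$ and to $Z=X$.
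Therefore $\calD(\Mod\Gr(X'))\simeq\calD(\calE)\simeq\calD(\Mod\Gr(X))$.
\end{proof}

We close with \cite[Corollary 8.3]{Asa13}, which is deduced there from the
$\kk$-flat case of the theorem. The same deduction now applies to all colax
functors.

\begin{cor}
Colax functors $X,X'\colon I\to\kCat$ that are derived equivalent in the sense
of \cite[Definition 7.2]{Asa13} have derived equivalent Grothendieck
constructions.
\end{cor}

\begin{proof}
By the main theorem of \cite{Asa-a} (see \cite[Theorem 7.5(a),(b)]{Asa13}), if
$X$ and $X'$ are derived equivalent, then $X'$ is equivalent to a tilting colax
functor for $X$. This implication has no flatness hypothesis. Now apply Theorem
\ref{main}.
\end{proof}

\end{document}
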